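\documentclass[10pt, reqno]{amsart}
\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Brill-Noether Existence, One Prime at a Time]{Brill-Noether Existence for Finite Graphs,\\ One Prime at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T15 (primary); 14H51, 05C57 (secondary)}
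\keywords{Tropical Jacobian, Special Divisor, Gonality Conjecture, Subdivision, Castelnuovo Number}

\begin{document}

\begin{abstract}
Baker conjectured that every finite graph of genus $g$ carries a divisor of degree $d$ and rank at least $r$ when the Brill-Noether number is nonnegative. He showed that such a divisor exists once every edge is cut into $n$ equal parts, for some $n$. We prove that, up to a small error in the degree, no prime is forced to divide $n$. For each $g$ and each prime $p$ there is an integer $n$ prime to $p$ such that the $n$-fold subdivision of every graph of genus $g$ has a divisor of rank at least $r$ and degree at most $d+(r+1)\log_p g$. These subdivisions have gonality at most $\lfloor (g+3)/2\rfloor+\log_p g$, and they satisfy the conjecture in every rank with the Brill-Noether inequality weakened by a factor of $16$. The case $n=1$ remains open.
\end{abstract}

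\maketitle

\section{Introduction}

The papers \cite{BN, Baker, MZ, BF} develop two closely related theories of divisors, one on a finite graph $G$ and one on the metric graph $\Gamma$ obtained by giving each edge of $G$ length~$1$. The Jacobian $J(G)$ is a finite subgroup of the real torus $J(\Gamma)$, and Baker and Faber \cite{BF} showed that $J(\Gamma)$ is the direct limit of the Jacobians of all weighted models of $\Gamma$. Among these models are the graphs $G^{(n)}$ in which every edge of $G$ is cut into $n$ equal parts. One may regard $J(G)$ as the integral points of $J(\Gamma)$, and $J(G^{(n)})$ as the points with denominator $n$. This paper is about the denominators of special divisors.

Put $\rho = g-(r+1)(g-d+r)$, where $g$ is the genus of $G$. Baker's Brill-Noether existence conjecture \cite[Conj.~3.9(1)]{Baker} says that if $\rho\geq 0$, then $G$ has a divisor of degree $d$ and rank at least $r$. For $r=1$ it is the gonality conjecture, $\gon(G)\leq\lfloor (g+3)/2\rfloor$. By specializing from an algebraic curve, Baker proved that such a divisor exists on $G^{(n)}$ for some $n$ \cite[Thm.~3.12]{Baker}; a combinatorial proof for metric graphs in rank one is due to Draisma and Vargas \cite{DV}. The conjecture itself was proved for $g\leq 5$ by Atanasov and Ranganathan \cite{AR}, and it is known for several special families of graphs. Manjunath \cite{Man} recently obtained it up to a constant factor in degree $g-1$ for certain expanders and random regular graphs.

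Denominators can be unavoidable. Van Dobben de Bruyn, Smit, and van der Wegen \cite{DSW} constructed graphs with $\gon(G)=6k$ and $\gon(G^{(2)})=5k$, whose smallest pencils have chips at the midpoints of edges. They asked whether such examples can be extended to disprove the gonality conjecture. In Baker's argument $n$ is the ramification index of a field of definition of the divisor, and the difficulty of controlling this index is noted in \cite[\S1.1]{AR}. In particular, his argument leaves open the possibility that a parity obstruction keeps the gonality of every odd subdivision of some graph above $0.51g$, with $g$ arbitrarily large.

We show that no obstruction of this size exists at any prime. Our main result (Theorem~\ref{Thm: Main}) is that for every $g\geq 2$ and every prime $p$ there is an integer $n$ \emph{prime to $p$} with the following property. For \emph{every} graph $G$ of genus $g$, and all $r\geq 0$ and $d$ with $0\leq\rho<g$, the graph $G^{(n)}$ has a divisor of rank at least $r$ and degree
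\[
d+\ord_p N, \qquad\text{where}\quad N=\frac{g!}{\rho!}\prod_{i=0}^{r}\frac{i!}{(g-d+r+i)!}.
\]
The integer $N$ can be exponential in $g$ or larger, but $\ord_p N\leq (r+1)\log_p g$. In rank one we obtain
\[
\gon(G^{(n)})\leq\left\lfloor\frac{g+3}{2}\right\rfloor+\log_p g .
\]
The conjectured bound holds on $G^{(n)}$ asymptotically for all $r=o(\sqrt g)$. It holds with no error in the degree when $\rho\geq (r+1)^2\log_p g$, and also when $g\geq 16(r+1)(g-d+r)$. The last statement has no restriction on the rank, and it gives a divisor of degree $g-1$ and rank at least $\lfloor\sqrt g/4\rfloor-1$.

The proof starts from the classical count of special divisors, which provides one whose field of definition has degree not divisible by $p^{v+1}$, where $v=\ord_p N$. This alone only bounds the power of $p$ in $n$. To remove that power, we smooth a nodal curve with dual graph $G$ in $v+1$ directions at once. In \S\ref{Sec: Ramification} we prove that a finite cover of the base, of degree not divisible by $p^{v+1}$, has a valuation at which all but $v$ of the nodes acquire one and the same thickness prime to $p$. The other nodes are thicker by a bounded amount. In \S\ref{Sec: Subdivisions} we show that each of the corresponding edges can be shortened to the right length at the cost of one chip, and that the order of the subdivision can be made independent of the graph. These results are combined in \S\ref{Sec: Existence}, and the final section estimates $\ord_p N$.

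We do not prove the conjecture itself. Our argument treats one prime at a time, and it gives no explicit value of $n$; Remark~\ref{Rem: Limits} explains where it stops.

\section{Special Divisors on Subdivided Graphs}
\label{Sec: Subdivisions}

Here we express the existence of a special divisor by linear conditions on the edge lengths. We then use these conditions to change the lengths of a few edges, and to compare all graphs of a given genus.

\subsection{Graphs and their subdivisions}

A \textbf{graph} is a finite connected multigraph without loops, and its \textbf{genus} is its first Betti number. We orient each edge $e$ arbitrarily, from $e^-$ to $e^+$. A \textbf{divisor} is an integer combination of vertices. The divisor of an integer-valued function $f$ on the vertices is given by
\[
(\dv f)(x)=\sum_{xy}\bigl(f(y)-f(x)\bigr),
\]
the sum being over the edges at $x$. Two divisors are \textbf{equivalent} if their difference has this form. For $r\geq 0$, a divisor $D$ has \textbf{rank} at least $r$ if $D-F$ is equivalent to an effective divisor for every effective $F$ of degree $r$. Write $d_r(G)$ for the least degree of a divisor of rank at least $r$ on $G$, so that $\gon(G)=d_1(G)$. Thus $d_r(G)\leq d$ if and only if $G$ has an effective divisor of degree exactly $d$ and rank at least $r$.

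Let $H$ be a graph and let $\ell\in\ZZ_{>0}^{E(H)}$ be a \textbf{length vector}. We write $H^\ell$ for the graph obtained by replacing each edge $e$ with a path $P_e$ of $\ell(e)$ edges. The vertices of $P_e$ are numbered $0,1,\ldots,\ell(e)$ from $e^-$ to $e^+$. If $\ell(e)=n$ for all $e$, then $H^\ell=H^{(n)}$.

The vertex set of a loopless model of a metric graph is rank-determining \cite[Thm.~1.6]{Luo}, and a divisor has the same rank on a graph as on the associated metric graph \cite[Thm.~1.3]{HKN}. We use these two results in the following form.

\begin{lem}[Luo; Hladk\'y, Kr\'al', and Norine]\label{Lem: Luo}
Let $D$ be a divisor on $H^\ell$. If $D-F$ is equivalent to an effective divisor for every effective $F$ of degree $r$ supported on $V(H)$, then $D$ has rank at least $r$.
\end{lem}

\subsection{Patterns}

Fix $H$ and integers $r,d\geq 0$. Below, $e$ runs over $E(H)$, $x$ runs over $V(H)$, and $F$ runs over the effective divisors of degree $r$ on $H$. Similar linear systems are used over the rational numbers in \cite[\S3]{DSW}.

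\begin{define}
A \textbf{pattern} of degree $d$ and rank $r$ consists of an effective divisor $C$ on $H$, integers $k_e,k_{F,e}\in[0,d]$, and integers $s^-_{F,e},s^+_{F,e}\in[-d,d]$, such that
\begin{equation}\label{Eq: Pattern}
\begin{gathered}
\deg C+\sum_e k_e=d,\qquad k_{F,e}-k_e=s^+_{F,e}-s^-_{F,e},\\
C(x)+\sum_{e^-=x}s^-_{F,e}-\sum_{e^+=x}s^+_{F,e}\geq F(x).
\end{gathered}
\end{equation}
A vector $\ell\in\ZZ_{\geq0}^{E(H)}$ \textbf{realizes} the pattern if there are integers $\mu_e,\mu_{F,e}$ and functions $f_F:V(H)\to\ZZ$ such that
\begin{equation}\label{Eq: Realize}
\begin{gathered}
f_F(e^+)-f_F(e^-)=s^+_{F,e}\,\ell(e)+\mu_e-\mu_{F,e},\\
0\leq\mu_e\leq k_e\,\ell(e),\qquad 0\leq\mu_{F,e}\leq k_{F,e}\,\ell(e).
\end{gathered}
\end{equation}
\end{define}

There are finitely many patterns for given $H$, $r$, and $d$.

\begin{lem}\label{Lem: Pattern}
A length vector $\ell$ satisfies $d_r(H^\ell)\leq d$ if and only if it realizes a pattern of degree $d$ and rank $r$.
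\end{lem}

\begin{proof}
Define the \emph{moment} of a divisor $A$ on $P_e$ to be $\sum_j jA(j)$. An effective divisor on $P_e$ of degree $k$ and moment $\mu$ exists if and only if $0\leq\mu\leq k\ell(e)$. Write $\dv_e f$ for the divisor of $f$ computed on the path $P_e$ alone. Every divisor of degree zero on $P_e$ has this form, and the moment of $\dv_e f$ is $f(e^-)-f(e^+)$. Now let $A_e$ and $A_{F,e}$ be divisors on $P_e$ with degrees $k_e,k_{F,e}$ and moments $\mu_e,\mu_{F,e}$. Comparing degrees and moments shows that
\begin{equation}\label{Eq: Path}
A_e+\dv_e f=A_{F,e}+s^-_{F,e}\cdot(e^-)-s^+_{F,e}\cdot(e^+)
\end{equation}
has an integer-valued solution $f$ agreeing with $f_F$ at $e^\pm$ if and only if the second equation of \eqref{Eq: Pattern} and the equation in \eqref{Eq: Realize} hold.

Suppose that $\ell$ realizes a pattern. Choose effective divisors $A_e$ and $A_{F,e}$ with the given degrees and moments, and put $D=C+\sum_e A_e$. For each $F$, the solutions of \eqref{Eq: Path} glue to a function $f$ on $H^\ell$. Summing \eqref{Eq: Path} over $e$ and using the inequality in \eqref{Eq: Pattern} gives $D+\dv f\geq F$. By Lemma~\ref{Lem: Luo}, the divisor $D$ has rank at least $r$.

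Conversely, let $D$ be effective of degree $d$ and rank at least $r$. For each $F$ choose a function $f_F$ on $H^\ell$ with $D_F=D+\dv f_F\geq F$. Let $C$ be the restriction of $D$ to $V(H)$, and let $A_e$ and $A_{F,e}$ be the restrictions of $D$ and $D_F$ to the interior of $P_e$. Let $s^-_{F,e}$ and $s^+_{F,e}$ be the increments of $f_F$ along the first and last edges of $P_e$. Then \eqref{Eq: Path} holds, and so do \eqref{Eq: Pattern} and \eqref{Eq: Realize}.

It remains to check that $|s^\pm_{F,e}|\leq d$. Let $yz$ be an edge of $H^\ell$ with $f_F(y)>f_F(z)$, and let $U$ be the set where $f_F\geq f_F(y)$. The sum of $\dv f_F$ over $U$ is at most $f_F(z)-f_F(y)$. It is at least $-d$ because $D_F$ is effective, so $f_F(y)-f_F(z)\leq d$.
\end{proof}

The conditions \eqref{Eq: Realize} are homogeneous in $(\ell,\mu,f)$. Hence for every positive integer $m$,
\begin{equation}\label{Eq: Multiples}
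d_r(H^{m\ell})\leq d_r(H^\ell).
\end{equation}

\subsection{Shortening a few edges}

A change of one unit in the length of an edge can destroy a special divisor. If the edge is long, one extra chip repairs the damage, whatever the rank.

\begin{thm}\label{Thm: Shorten}
Let $\ell$ and $\ell'$ be length vectors with $\ell'(e)=\ell(e)+c_e$, where $0\leq c_e\leq c$ for an integer $c$. Put $S=\{e:c_e>0\}$. If $d_r(H^{\ell'})\leq d$ and $\ell(e)\geq 3cd$ for all $e\in S$, then
\[
d_r(H^\ell)\leq d+\#S.
\]
\end{thm}

\begin{proof}
Take a pattern of degree $d$ and rank $r$, together with a solution of \eqref{Eq: Realize} for $\ell'$. For each $e\in S$ and each $F$, make the replacements
\begin{align*}
k_e&\mapsto k_e+1, & \mu_e&\mapsto\mu_e+cd,\\
k_{F,e}&\mapsto k_{F,e}+1, & \mu_{F,e}&\mapsto\mu_{F,e}+cd-c_es^+_{F,e}.
\end{align*}
This gives a pattern of degree $d+\#S$, and the equation in \eqref{Eq: Realize} now holds for $\ell$. Since $|c_es^+_{F,e}|\leq cd$, each moment has increased by an amount between $0$ and $2cd$. An old moment lying in $[0,k\ell'(e)]$, with $k\leq d$, therefore becomes a nonnegative integer no larger than
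\[
k\ell(e)+3cd\leq (k+1)\ell(e).
\]
So $\ell$ realizes the new pattern, and Lemma~\ref{Lem: Pattern} applies.
\end{proof}

\subsection{Uniformity in the graph}

\begin{thm}\label{Thm: Uniform}
Fix $g\geq2$, integers $r,d\geq0$, and a prime $p$. There is an integer $n$ prime to $p$ with the following property: if $G$ has genus $g$ and $d_r(G^{(m)})\leq d$ for some $m$ prime to $p$, then $d_r(G^{(n)})\leq d$.
\end{thm}

The proof rests on a variant of the standard fact that a finitely generated monoid contains all points of its group that lie deep enough inside its cone.

\begin{lem}\label{Lem: Monoid}
Let $M\subset\ZZ^k$ be a finitely generated monoid and let $p$ be a prime. There is a positive integer $n$ prime to $p$ such that $n\ell\in M$ whenever $\ell\in\ZZ^k$ and $m\ell\in M$ for some positive $m$ prime to $p$.
\end{lem}

\begin{proof}
Fix generators $u_1,\ldots,u_t$ of $M$. If $m\ell\in M$, then $m\ell$ is a combination with positive integer coefficients of the $u_i$ for $i$ in some subset $I$. There are finitely many subsets, and $n$ may be replaced by a multiple, so it is enough to find $n$ for a fixed nonempty $I$. Let $L$ be the group and $\sigma$ the real cone generated by $\{u_i\}_{i\in I}$. Then $m\ell\in L$, and $\ell$ lies in the relative interior of $\sigma$.

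Only finitely many points of $L$ have the form $\sum_{i\in I}\beta_iu_i$ with $0\leq\beta_i<1$. Choose an integer $T\geq0$ such that each of them is an integer combination of these $u_i$ with all coefficients at least $-T$. Within its span, $\sigma$ is cut out by finitely many integral linear forms that are positive on its relative interior. They take values at least $1$ at $\ell$. Hence there is an $n_0$, independent of $\ell$, such that $n\ell-T\sum_{i\in I}u_i\in\sigma$ for $n\geq n_0$.

Take $n\geq n_0$ prime to $p$ and divisible by the prime-to-$p$ part of the order of the torsion subgroup of $\ZZ^k/L$. Then $n\ell\in L$, and $n\ell=\sum_{i\in I}\alpha_iu_i$ with real $\alpha_i\geq T$. Applying the choice of $T$ to $n\ell-\sum\lfloor\alpha_i\rfloor u_i$ shows that $n\ell\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Uniform}]
Deleting a pendant tree does not change $d_r$, so we may assume that $G$ has no vertex of valence $1$. Suppress vertices of valence $2$ for as long as this creates no loop. This writes $G$ as $H^\ell$, where $H$ has at most $2g-2$ vertices of valence at least $3$ and at most $g$ vertices of valence $2$. There are finitely many such graphs $H$, and each has finitely many patterns of degree $d$ and rank $r$.

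For a fixed pattern, the integer solutions $(\ell,\mu,f)$ of \eqref{Eq: Realize} with $\ell\geq0$ are the lattice points of a rational polyhedral cone. By Gordan's lemma they form a finitely generated monoid, and so do the vectors $\ell$ that realize the pattern. Let $n$ be the product of the integers that Lemma~\ref{Lem: Monoid} attaches to these finitely many monoids. The theorem follows from Lemma~\ref{Lem: Pattern}.
\end{proof}

\section{Ramification Above a Point}
\label{Sec: Ramification}

In this section $v\geq0$ is an integer, $B$ is a smooth irreducible complex variety of dimension $v+1$, and $o\in B$ is a closed point whose local ring has maximal ideal $\mm$. We say that finitely many regular functions $q_i$ vanishing at $o$ are in \textbf{general position} if every nonzero tangent vector at $o$ is annihilated by at most $v$ of the differentials $dq_i$. Each $dq_i$ is also required to be nonzero at $o$.

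Let $K'$ be a finite extension of $\CC(B)$. A \textbf{valuation above $o$} is a valuation $w:K'^\times\to\ZZ$, not necessarily surjective, that is nonnegative on $\OO_{B,o}$ and positive on $\mm$. We write $w(\mm)$ for its least value on $\mm$.

\begin{thm}\label{Thm: Valuation}
Let the functions $q_i$ be in general position, and let $p$ be a prime such that $p^{v+1}$ does not divide $[K':\CC(B)]$. Then there are integers $c_i\geq0$, at most $v$ of them nonzero, with the following property. For infinitely many positive integers $n$ prime to $p$, there is a valuation $w$ of $K'$ above $o$ such that
\[
w(\mm)=n\qquad\text{and}\qquad w(q_i)=n+c_i\quad\text{for all $i$.}
\]
\end{thm}

Multiplicities on a normal crossings model are a standard tool for studying degrees of points; see \cite{GLL}. The additional step here is that if all multiplicities along one component are divisible by $p$, then the hyperplane class on that component is divisible by $p$, and this contributes a factor $p^v$ to its degree.

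\begin{proof}
Let $\widetilde B$ be the blow-up of $B$ at $o$, with exceptional divisor $P\cong\PP^v$. (If $v=0$, then $\widetilde B=B$ and $P=o$.) On $\widetilde B$ we have $\dv(q_i)=P+Q_i$, where $Q_i$ is effective and meets $P$ in the hyperplane $H_i=\{dq_i=0\}$. No point of $P$ lies on more than $v$ of the $H_i$.

Normalize $\widetilde B$ in $K'$ and apply Hironaka's theorem. We obtain a smooth variety $B'$ with function field $K'$ and a projective, generically finite morphism $\pi:B'\to\widetilde B$ such that $\pi^*(P+\sum Q_i)$ has simple normal crossings support. Write
\[
Z=\pi^*P=\sum_j a_jZ_j.
\]
The components $Z_j$ are smooth projective varieties of dimension $v$, and the ideal of $o$ generates $\OO_{B'}(-Z)$. Let $\delta_j$ be the degree of $Z_j\to P$, taken to be $0$ if this map is not surjective. As $\OO(-P)$ restricts to $\OO(1)$ on $P$, the projection formula gives
\begin{equation}\label{Eq: Degrees}
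\delta_j=\deg c_1\bigl(\OO(-Z)|_{Z_j}\bigr)^v,\qquad \sum_j a_j\delta_j=[K':\CC(B)].
\end{equation}
By hypothesis we may number the components so that $p^{v+1}\nmid a_1\delta_1$. In particular $\delta_1\neq0$. Thus $Z_1$ maps onto $P$, and it is not a component of any $\pi^*Q_i$.

If $p\nmid a_1$, take all $c_i=0$ and $w=M\ord_{Z_1}$, where $M$ is any positive integer prime to $p$. The conclusion holds with $n=Ma_1$.

Suppose then that $p\mid a_1$, so that $p^v\nmid\delta_1$. We claim that $Z_1$ meets a component whose multiplicity is prime to $p$. If it did not, the line bundle
\[
\OO(-Z)|_{Z_1}=\bigotimes_{Z_j\cap Z_1\neq\emptyset}\OO(-Z_j)|_{Z_1}^{\otimes a_j}
\]
would be a $p$-th power in $\Pic(Z_1)$. Then \eqref{Eq: Degrees} would give $p^v\mid\delta_1$, a contradiction.

Let $Z_2$ be such a component, and let $c_i$ be its multiplicity in $\pi^*Q_i$. If $c_i>0$, then $\pi(Z_2)\subset P\cap Q_i=H_i$. Hence at most $v$ of the $c_i$ are nonzero. Let $\eta$ be the generic point of a component of $Z_1\cap Z_2$. The ring $\OO_{B',\eta}$ is regular of dimension $2$, with parameters $z_1,z_2$ defining $Z_1,Z_2$. No other component of our normal crossings divisor passes through $\eta$. So in this ring $\mm$ generates the ideal $(z_1^{a_1}z_2^{a_2})$, and
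\[
q_i=(\text{unit})\cdot z_1^{a_1}z_2^{a_2+c_i}.
\]
For any $M\geq1$, let $w$ be the monomial valuation with $w(z_1)=M$ and $w(z_2)=1$. It has the required values with $n=Ma_1+a_2$, which is prime to $p$ because $p\mid a_1$ and $p\nmid a_2$.
\end{proof}

\begin{example}
The hypothesis on the degree is sharp. If $B=\Aff^{v+1}$ and $o$ is the origin, then $K'=\CC(x_0^{1/p},\ldots,x_v^{1/p})$ has degree $p^{v+1}$, and $p$ divides $w(\mm)$ for every valuation above $o$.
\end{example}

\begin{example}
The corrections $c_i$ cannot be omitted. Take $p=2$, $v=1$, three pairwise independent linear forms $q_1,q_2,q_3$ on $B=\Aff^2$, and $K'=\CC(B)(\sqrt{q_1q_2q_3})$. The sum of the three numbers $w(q_i)$ is always even, so they cannot all equal the same odd integer $n$. The values $(n,n,n+1)$ do occur.
\end{example}

\section{The Local Existence Theorem}
\label{Sec: Existence}

Fix $g\geq2$. For integers $r\geq0$ and $d$ we use the notation
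\[
a=r+1,\qquad b=g-d+r,\qquad \rho=g-ab.
\]
If $b\leq0$, every divisor of degree $d$ has rank at least $r$ by the Riemann-Roch theorem for graphs \cite{BN}. So the cases of interest are the following.

\begin{define}
The pair $(r,d)$ is \textbf{admissible} if $b\geq1$ and $\rho\geq0$. Its \textbf{Castelnuovo number} is
\[
N(g,r,d)=\frac{g!}{\rho!}\prod_{i=0}^{r}\frac{i!}{(b+i)!}.
\]
\end{define}

For $\rho=0$ this is the number of linear series of degree $d$ and rank $r$ on a general curve of genus $g$. It is always a positive integer, as the proof of Lemma~\ref{Lem: Point} shows.

\begin{thm}\label{Thm: Main}
Let $g\geq2$ and let $p$ be a prime. There is a positive integer $n=n(g,p)$, not divisible by $p$, such that
\[
d_r(G^{(n)})\leq d+\ord_p N(g,r,d)
\]
for every graph $G$ of genus $g$ and every admissible pair $(r,d)$.
\end{thm}

We prepare for the proof with two lemmas on algebraic curves. The first is the existence theorem of Kempf and of Kleiman and Laksov, read over a field that is not algebraically closed.

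\begin{lem}\label{Lem: Point}
Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over a field $K$ of characteristic $0$, with $X(K)\neq\emptyset$. Let $(r,d)$ be admissible. Then there is a finite extension $K'/K$ with
\[
\ord_p[K':K]\leq\ord_p N(g,r,d)
\]
and a line bundle $L$ of degree $d$ on $X_{K'}$ with $h^0(L)\geq r+1$.
\end{lem}

\begin{proof}
Since $X$ has a rational point, there is a Poincar\'e bundle on $X\times\Pic^d(X)$. It exhibits $W^r_d(X)$ as the degeneracy locus of a map of vector bundles on $\Pic^d(X)$, defined over $K$ and of expected dimension $\rho$. Whatever its actual dimension, this locus supports a $\rho$-dimensional cycle class over $K$ whose image in $\Pic^d(X)$ is given by Porteous' formula. That image is numerically equivalent to
\[
\prod_{i=0}^r\frac{i!}{(b+i)!}\cdot\theta^{ab},
\]
where $\theta$ is the class of the theta divisor \cite[Thm.~14.4 and Ex.~14.4.5]{Fulton}, \cite[Ch.~VII]{ACGH}.

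The rational point also gives an Abel-Jacobi map from the $ab$-th symmetric power of $X$ to $\Pic^d(X)$. By Poincar\'e's formula its image has class $\theta^\rho/\rho!$. The refined intersection of these two cycles on the smooth variety $\Pic^d(X)$ is a zero-cycle class on $W^r_d(X)$. Its degree is $N(g,r,d)$, since $\deg\theta^g=g!$.

Thus $N(g,r,d)$ is an integer combination of degrees of closed points of $W^r_d(X)$. One of these degrees has $p$-adic valuation at most $\ord_pN(g,r,d)$. Let $K'$ be the residue field of that point, and let $L$ be the corresponding fiber of the Poincar\'e bundle.
\end{proof}

\begin{lem}\label{Lem: Family}
Let $G$ be a graph of genus $g$ and let $v\geq0$. There are a smooth irreducible complex variety $B$ of dimension $v+1$, a point $o\in B$, functions $\{q_e\}_{e\in E(G)}$ in general position at $o$, and a proper flat family of nodal curves $\mathcal X\to B$ with a section, such that:
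\begin{enumerate}
\item the fiber $X_0$ over $o$ has smooth rational components and dual graph $G$;
\item the completed local ring of $\mathcal X$ at the node corresponding to $e$ is isomorphic to $\widehat\OO_{B,o}[[y,z]]/(yz-q_e)$;
\item the generic fiber is smooth and geometrically connected of genus $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Glue copies of $\PP^1$ according to $G$ to form $X_0$, and mark three smooth points on each component. Take an \'etale chart $(U,u)$ of the moduli stack of stable pointed curves at $X_0$. By \cite[\S1]{DM} and \cite{Knudsen}, we may arrange that $U$ is smooth and that the node $e$ has formal equation $yz=t_e$ in the universal family, where the $t_e$ belong to a system of local parameters at $u$. After shrinking $U$, these parameters define an \'etale map $U\to\Aff^k$ sending $u$ to $0$.

Choose distinct nonzero complex numbers $\xi_e$. Define a linear map $\Aff^{v+1}\to\Aff^k$ by setting the coordinate $t_e$ equal to
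\[
q_e=x_0+\xi_ex_1+\cdots+\xi_e^vx_v
\]
and the other coordinates equal to $0$. A nonzero polynomial of degree at most $v$ has at most $v$ roots, so the $q_e$ are in general position. Let $B$ be the connected component of $U\times_{\Aff^k}\Aff^{v+1}$ containing $o=(u,0)$. It is \'etale over $\Aff^{v+1}$. The pullback of the universal family to $B$ has a section and satisfies (1) and (2). A singular point of its generic fiber would specialize to a node of $X_0$, which is impossible because each $q_e$ is nonzero. This gives (3).
\end{proof}

We can now produce divisors of exactly the conjectured degree on subdivisions that are almost uniform.

\begin{thm}\label{Thm: Almost Uniform}
Let $G$ be a graph of genus $g$, let $(r,d)$ be admissible, and put $v=\ord_pN(g,r,d)$. There are integers $c_e\geq0$, at most $v$ of them nonzero, such that for infinitely many $n$ prime to $p$ the length vector $\ell(e)=n+c_e$ satisfies $d_r(G^\ell)\leq d$.
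\end{thm}

\begin{proof}
Take the family of Lemma~\ref{Lem: Family} for this value of $v$, and let $X$ be its generic fiber over $K=\CC(B)$. Lemma~\ref{Lem: Point} gives an extension $K'/K$ of degree not divisible by $p^{v+1}$, and a divisor $D$ of degree $d$ on $X_{K'}$ with $\dim|D|\geq r$. Apply Theorem~\ref{Thm: Valuation} to $K'$ and the functions $q_e$. It gives integers $c_e$ as in the statement and, for infinitely many $n$ prime to $p$, a valuation $w$ above $o$ with $w(q_e)=n+c_e=\ell(e)$.

Fix such a $w$. By Cohen's structure theorem, $K'$ embeds in a field $k((t))$, with $k$ algebraically closed, in such a way that $\ord_t$ restricts to $w$. The induced homomorphism $\OO_{B,o}\to k[[t]]$ is local. Pulling back $\mathcal X$ gives a model of $X_{k((t))}$ whose special fiber is $X_0\otimes k$, and in which the node $e$ has equation $yz=t^{\ell(e)}$. The minimal resolution replaces this node by a chain of $\ell(e)-1$ smooth rational curves. It is therefore a regular semistable model whose special fiber has smooth components and dual graph $G^\ell$.

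For such a model, Baker's specialization lemma \cite[Lem.~2.8]{Baker} says that a divisor $D$ on the generic fiber specializes to a divisor on the dual graph of the same degree and of rank at least $\dim|D|$. Hence $d_r(G^\ell)\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Main}]
Fix an admissible pair, and put $v=\ord_pN(g,r,d)$. For a given $G$, the integers $c_e$ of Theorem~\ref{Thm: Almost Uniform} do not depend on $n$. So there is an $m\geq3d\max_ec_e$, prime to $p$, for which the subdivision with lengths $m+c_e$ has $d_r\leq d$. Theorem~\ref{Thm: Shorten} then gives $d_r(G^{(m)})\leq d+v$.

By Theorem~\ref{Thm: Uniform}, applied with degree $d+v$, we may replace $m$ by an integer prime to $p$ that is the same for all $G$ of genus $g$. There are finitely many admissible pairs. By \eqref{Eq: Multiples}, the product of the corresponding integers serves as $n(g,p)$.
\end{proof}

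\begin{remark}\label{Rem: Limits}
The closed point chosen in Lemma~\ref{Lem: Point} depends on $p$, and this is why the argument does not treat two primes at once. For instance, a zero-cycle of degree $5$ may consist of a point of degree $2$ and a point of degree $3$, and then neither degree is prime to $6$.
\end{remark}

\section{The Size of the Error Term}

To compare Theorem~\ref{Thm: Main} with Baker's conjecture, we estimate the valuation of the Castelnuovo number. Throughout this section $G$ is any graph of genus $g\geq2$ and $n=n(g,p)$. The letter $q$ runs over the powers $p,p^2,\ldots$ that are at most $g$.

\subsection{Gonality}

\begin{cor}\label{Cor: Gonality}
We have
\[
\gon(G^{(n)})\leq\left\lfloor\frac{g+3}{2}\right\rfloor+\lfloor\log_pg\rfloor.
\]
If $g+2$ is a power of $p$, the second term may be omitted.
\end{cor}

\begin{proof}
For $r=1$ and $d=\lfloor(g+3)/2\rfloor$ we have $b=\lfloor g/2\rfloor$ and $N(g,1,d)=g!/(b!\,(b+1)!)$. Since $g\leq2b+1$, Legendre's formula gives
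\[
\ord_pN(g,1,d)\leq\sum_q\left(\left\lfloor\frac{2b+1}{q}\right\rfloor-\left\lfloor\frac bq\right\rfloor-\left\lfloor\frac{b+1}{q}\right\rfloor\right).
\]
A term is $1$ if the remainders of $b$ and $b+1$ modulo $q$ add up to at least $q$, and it is $0$ otherwise. This proves the first claim. If $g+2$ is a power of $p$, the remainders are $q-1$ and $0$ for $p=2$, and $(q-3)/2$ and $(q-1)/2$ for odd $p$. So every term vanishes.
\end{proof}

In particular, the integers $m$ such that $\gon(G^{(m)})\leq\lfloor(g+3)/2\rfloor+\log_2g$ for all $G$ of genus $g$ have greatest common divisor $1$.

\subsection{Higher rank}

\begin{lem}\label{Lem: Estimate}
Let $(r,d)$ be admissible and put $v=\ord_pN(g,r,d)$. Then $v\leq a\lfloor\log_pg\rfloor$. If $a\leq b$, then also
\[
v\leq a\bigl(5+\log_2(b/a)\bigr)+\log_2g.
\]
\end{lem}

\begin{proof}
We have
\[
N(g,r,d)=\frac{g(g-1)\cdots(g-ab+1)}{\prod_{i=1}^a\prod_{j=1}^b(i+j-1)},
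\]
and every factor is at most $g$. Hence $v=\sum_qt_q$, where $t_q$ is the number of factors divisible by $q$ in the numerator minus the number in the denominator. The numerator has at most $\lceil ab/q\rceil$ such factors.

Let $a'$ and $b'$ be the remainders of $a$ and $b$ modulo $q$. Outside an $a'\times b'$ corner, the rectangle of pairs $(i,j)$ can be partitioned into horizontal and vertical strips of $q$ consecutive cells. Each strip contains one cell with $q\mid i+j-1$. So the denominator has at least $(ab-a'b')/q$ factors divisible by $q$, and
\[
t_q\leq\lceil a'b'/q\rceil\leq a.
\]
This proves the first bound.

For the second, use $t_q\leq1+\min(q,\,a,\,ab/q)$. The sum of $q$ over $q\leq a$ is at most $2a$. There are at most $1+\log_2(b/a)$ values of $q$ with $a<q\leq b$. The sum of $ab/q$ over $q>b$ is at most $2a$. Finally, there are at most $\log_2g$ values of $q$ altogether.
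\end{proof}

\begin{cor}\label{Cor: Exact Degree}
Let $r\geq0$ and $g-d+r\geq1$. The graph $G^{(n)}$ has a divisor of degree $d$ and rank at least $r$ if either of the following holds:
\begin{enumerate}
\item $g\geq(r+1)(g-d+r)+(r+1)^2\log_pg$;
\item $g\geq16(r+1)(g-d+r)$.
\end{enumerate}
In particular, it has a divisor of degree $g-1$ and rank at least $\lfloor\sqrt g/4\rfloor-1$.
\end{cor}

\begin{proof}
In case (1), the pair $(r,\,d-a\lfloor\log_pg\rfloor)$ is admissible. Apply Theorem~\ref{Thm: Main} to it, together with the first bound of Lemma~\ref{Lem: Estimate}.

In case (2) we may assume that $a\leq b$, since by Riemann-Roch the passage from a divisor to its residual interchanges $a$ and $b$. Put $\beta=\lfloor g/a\rfloor\geq16b$. The pair $(r,\,g+r-\beta)$ is admissible; let $v$ be the valuation of its Castelnuovo number. Since $\beta/a\geq16$, we have
\[
a\bigl(5+\log_2(\beta/a)\bigr)\leq\tfrac{9}{16}\beta
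\qquad\text{and}\qquad
g<a(\beta+1)\leq\tfrac1{16}\beta(\beta+1)\leq2^{3\beta/8}.
\]
Lemma~\ref{Lem: Estimate} now gives $v\leq\frac{15}{16}\beta\leq\beta-b$. By Theorem~\ref{Thm: Main},
\[
d_r(G^{(n)})\leq g+r-\beta+v\leq g+r-b=d.
\]
The last assertion is the case $a=b=\lfloor\sqrt g/4\rfloor$ of (2), and it is vacuous if $g<16$.
\end{proof}

Baker's conjecture can also be written as $d_r(G)\leq g+r-\lfloor g/(r+1)\rfloor$. On $G^{(n)}$ we recover the saving $g/(r+1)$ with the conjectured leading constant.

\begin{cor}
If $g\to\infty$ and $r=o(\sqrt g)$, then uniformly in $G$ and $p$,
\[
d_r(G^{(n)})\leq g-\bigl(1-o(1)\bigr)\frac{g}{r+1}.
\]
\end{cor}

\begin{proof}
Take $b=\lfloor g/a\rfloor$. Then $b/a\to\infty$ and $b/\log_2g\to\infty$, so the second bound of Lemma~\ref{Lem: Estimate} gives $r+v=o(b)$. Apply Theorem~\ref{Thm: Main} with $d=g+r-b$.
\end{proof}

\end{document}
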